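\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{noname}[theorem]{}

\begin{document}

\title[Rings of invariants of binary forms]{Automorphisms of the rings of invariants\\ of binary forms of degree at least five}
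\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 13N15, 14R20}
\keywords{$\SL_2$-action, binary form, locally nilpotent derivation, rigid ring, log canonical threshold}

\begin{abstract}
Let $V_n$ be the space of binary forms of degree $n$ over an algebraically closed field $k$ of characteristic zero, and let $Q_n$ be its ring of $\SL_2$-invariants. Daigle and Freudenburg proved that $Q_5$ is rigid, with automorphism group $k^*$. We prove the same for $Q_6$, and show that every equivariant automorphism of $V_6$ is a scalar. We then show that the pattern does not persist: for all odd $n\ge 11$ and all even $n\ge 24$, the ring $Q_n$ is not rigid and its automorphism group is infinite dimensional. This decides the rigidity of $Q_n$ for all but ten values of $n$. We also show that $V_n$ has nonlinear equivariant automorphisms for every odd $n\ge5$, which corrects two statements in the literature, and we describe all of them when $n=5$.
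\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. The group $\SL_2$ acts by substitution on the space $V_n\subset k[x,y]$ of binary forms of degree $n$, and $Q_n=k[V_n]^{\SL_2}$ is the ring of invariants, graded by degree. We are interested in the group $\Aut_k(Q_n)$ and in the group $\Aut_{\SL_2}(V_n)$ of polynomial automorphisms of $V_n$ that commute with $\SL_2$. The second group maps to the first. It contains the scalars $k^*$, and the question is whether either group contains anything that does not come from a scalar.

Kurth \cite{Ku1} began the study of $\Aut_{\SL_2}(V_n)$. For $n\le4$, $Q_n$ is a polynomial ring in at most two variables. Daigle and Freudenburg \cite{DF} proved that $Q_5$ is \emph{rigid}, meaning that it has no nonzero locally nilpotent derivation, and that all its automorphisms come from scalars. For the sextic they reduced rigidity to an inequality $|P|_R\ge2$ (the notation is recalled in Section 2), which they left open. We know of no earlier determination of $\Aut_k(Q_n)$ for any $n\ge6$. For finite groups, Koll\'ar \cite{Ko2} conjectured that an irreducible representation has no nonlinear equivariant automorphisms, and he proved this in many cases. A nonlinear example for an irreducible representation of a product of three special linear groups is given in \cite{Ku2}.

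Our main results are Theorems \ref{main2}, \ref{main3} and \ref{main4}. The first of them rests on the following criterion.

\begin{theorem}\label{main1}
Let $R=k[x_1,\dots,x_N]$, $N\ge2$, be a polynomial ring, graded by positive integer weights $w_i=\deg x_i$ with sum $\sigma$. Let $f\in R$ be homogeneous of degree $e>0$. If the pair $\big(\A^N\setminus\{0\},\frac{\sigma}{e}\dv f\big)$ is log canonical, then $|f|_R\ge e/\sigma$.
\end{theorem}

The idea that an additive group action on a cone produces a pair that is not log canonical is due to Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}; see also Cheltsov, Park and Won \cite{CPW}. \emph{Theorem \ref{main1}} is a quantitative form of it.

\begin{theorem}\label{main2}
The ring $Q_6$ is rigid, and $\Aut_{\SL_2}(V_6)=k^*\cong\Aut_k(Q_6)$.
\end{theorem}

The cases $n=5,6$ suggest that $\Aut_k(Q_n)\cong k^*$ for all $n\ge5$. In fact this fails for all but finitely many $n$.

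\begin{theorem}\label{main3}
Suppose that $n\ge11$ is odd or that $n\ge24$ is even. Then $k[V_n]$ has a locally nilpotent derivation that commutes with $\SL_2$ and is nonzero on $Q_n$. In particular $Q_n$ is not rigid, and both $\Aut_k(Q_n)$ and $\Aut_{\SL_2}(V_n)$ contain the additive group of an infinite dimensional $k$-vector space.
\end{theorem}

The proof puts a quadratic covariant into normal form, and then moves along linear spaces contained in the resulting intersection of quadrics. Sections of this kind go back to the work of Katsylo and Bogomolov on the rationality of $\Frac Q_n$ \cite{Ka,BK}. Here we need a cylinder, so a birational parametrization is not enough.

Our last theorem compares the two groups. Let $\Gamma_n$ be the group, under pointwise multiplication, of morphisms $\gamma:V_n\to\SL_2$ such that $\gamma(0)=1$ and $\gamma(gF)=g\gamma(F)g^{-1}$ for all $g$ and $F$. For $\gamma\in\Gamma_n$ put $\varphi_\gamma(F)=\gamma(F)^{-1}F$.

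\begin{theorem}\label{main4}
Let $n\ge5$.
\begin{itemize}
\item[\bf(a)] If $n$ is even, then $\Aut_{\SL_2}(V_n)\to\Aut_k(Q_n)$ is injective.
\item[\bf(b)] If $n$ is odd, then $(\pm1,\gamma)\mapsto\pm\varphi_\gamma$ is an isomorphism from $\{\pm1\}\times\Gamma_n$ onto the kernel of this map, and $\Gamma_n$ contains a copy of $(Q_n,+)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
$\Aut_{\SL_2}(V_5)\cong\Gamma_5\rtimes k^*$, and this group is not abelian.
\end{corollary}

These two statements conflict with the literature, so we give the basic example at once. For odd $n\ge5$ there is a nonzero covariant $\ell:V_n\to V_1$. Let $\theta_v$ be the endomorphism $w\mapsto\det(v,w)\,v$ of $V_1$, so that $1+\theta_v\in\SL(V_1)=\SL_2$ fixes $v$. The map
\[
F\longmapsto (1+\theta_{\ell(F)})\,F
\]
is equivariant and preserves $\ell$. Hence it is invertible, with inverse $F\mapsto(1-\theta_{\ell(F)})F$. It preserves every orbit and is not linear. The main theorem of \cite{Ku1}, that an equivariant automorphism preserving the set of forms with distinct roots is a scalar, is therefore false for odd $n\ge5$. So is the assertion $\Aut_{\SL_2}(V_5)\cong k^*$ of \cite[Corollary 1.5]{DF}, which was deduced from \cite{Ku1}. The results of \cite{DF} on $Q_5$ do not depend on \cite{Ku1} and are not affected. We use no result of \cite{Ku1}.

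We do not obtain a complete classification. The rigidity of $Q_n$ remains undecided for ten values of $n$, listed in Section 4.

\section{Preliminaries}

\paragraph{\bf Locally nilpotent derivations.}
Our reference is \cite{Fr}. We abbreviate ``locally nilpotent derivation'' to LND. Let $B$ be a domain that is finitely generated over a field of characteristic zero, and let $D$ be an LND of $B$. For $f\ne0$, $\deg_Df$ is the largest $j$ with $D^jf\neq0$. We write $|f|_B$ for the minimum of $\deg_Df$ over all nonzero LNDs $D$. A nonzero $D$ has a \emph{local slice} $s$, that is, an element with $\deg_Ds=1$. If $K=\Frac(\ker D)$ and $t=s/Ds$, then $B\subset K[t]$ and $\deg_D$ is the degree in $t$.

\begin{noname}\label{clear}
Let $S\subset B\setminus\{0\}$ be multiplicatively closed and let $\partial$ be a nonzero LND of $S^{-1}B$. Then $\partial$ kills $S$, because LNDs kill units. As $B$ is finitely generated, $s\partial$ restricts to a nonzero LND of $B$ for some $s\in S$. If a group acts on $B$, fixes $S$ pointwise and commutes with $\partial$, then it commutes with $s\partial$.
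\end{noname}

\begin{proposition}\label{quoted}
Let $B$ be a finitely generated $\mathbb N$-graded $k$-domain.
\begin{itemize}
\item[\bf(a)] If $f\in B$ is homogeneous of odd degree and $|f|_B\ge2$, then $B[W]/(W^2-f)$ is rigid.
\item[\bf(b)] Let $T$ be the group of automorphisms given by $b\mapsto\lambda^{\deg b}b$ on homogeneous elements, $\lambda\in k^*$. If $B$ is rigid and every graded automorphism of $B$ lies in $T$, then $\Aut_k(B)=T$.
\end{itemize}
\end{proposition}

Part (a) is due to Freudenburg and Moser-Jauslin \cite{FMJ}; see \cite[Proposition 2.3]{DF}. Part (b) is \cite[Corollary 2.16]{DF}, a consequence of a theorem of Arzhantsev and Gaifullin \cite{AG}.

In the next two lemmas $K$ is any field of characteristic zero, and derivations are $K$-linear.

\begin{lemma}\label{triangular}
Let $C=K[y_1,\dots,y_r,t]/(f_1,\dots,f_r)$, where $f_i=\sum_jm_{ij}y_j+p_i(t)$ with $m_{ij}\in K$ and $p_i\in K[t]$. If $C\neq0$, then $C$ has a nonzero LND.
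\end{lemma}

\begin{proof}
If $(m_{ij})$ is invertible, then $C\cong K[t]$. Otherwise, after a linear change of the $y_j$, the variable $y_1$ occurs in no $f_i$, and $\partial/\partial y_1$ is a nonzero LND of $C$.
\end{proof}

\begin{lemma}\label{five}
Let $U$ be a $K$-vector space with $10\le\dim U<\infty$. Let $f=(f_1,\dots,f_5):U\to K^5$ be a polynomial map of degree at most $2$, with quadratic part $b(u,u)$, where $b$ is symmetric and bilinear. Suppose that there are subspaces $\tau\subset L\subset U$ of dimensions $3$ and $5$ with $b(\tau,U)=0$ and $b(L,L)=0$. If $C=K[U]/(f_1,\dots,f_5)$ is a domain, then it has a nonzero LND.
\end{lemma}

\begin{proof}
Write $U=\tau\oplus U_1$ and $L_1=L\cap U_1$. There is a linear map $M:\tau\to K^5$ with $f(y+u)=My+f(u)$ for $y\in\tau$ and $u\in U_1$. If $M$ has a kernel, then $C$ is a polynomial ring over a subalgebra and we are done. Otherwise, after a linear change in $K^5$, the first three equations express $y$ in terms of $u$ and the last two do not involve $y$. Thus $C=K[U_1]/(f_4,f_5)$.

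The conditions $b_4(e,L_1)=b_5(e,L_1)=0$ cut out a subspace of $U_1$ of dimension at least $7-4=3$. Choose $e$ in this subspace with $e\notin L_1$. Take coordinates $y_1,y_2$ along $L_1$, $t$ along $e$, and $z=(z_1,z_2,\dots)$ along a complement. Then
\[
f_i=m_{i1}(z)y_1+m_{i2}(z)y_2+p_i(t,z)\qquad(i=4,5).
\]
Let $K'$ be the fraction field of the image of $K[z]$ in $C$. The ring $K'[y_1,y_2,t]/(f_4,f_5)$ is a localization of $C$, so \emph{Lemma \ref{triangular}} and \ref{clear} finish the proof.
\end{proof}

\paragraph{\bf Log canonical thresholds.}
Let $f\ne0$ be a regular function on a smooth variety $X$. If $E$ is a prime divisor on a smooth birational model of $X$, has a center on $X$, and $\omega$ is a volume form of $X$ near that center, then the \emph{log discrepancy} of $\ord_E$ is $a(\ord_E)=1+\ord_E\omega$. We extend $a$ homogeneously to positive multiples $\nu$ of $\ord_E$. The pair $(X,c\dv f)$ is \emph{log canonical} if $a(\nu)\ge c\,\nu(f)$ for all such $\nu$. The \emph{threshold} of $f$ at a point is the largest $c$ for which this holds near the point. It can be computed \'etale locally. We use three standard facts.
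\begin{itemize}
\item[(L1)] If $\pi:X'\to X$ is finite and surjective and $K_{X'}+\Delta'=\pi^*(K_X+\Delta)$, then $(X,\Delta)$ is log canonical if and only if $(X',\Delta')$ is \cite[Proposition 5.20]{KM}.
\item[(L2)] The threshold at $0$ of a reduced central hyperplane arrangement is the minimum, over all intersections $Y$ of its hyperplanes, of the codimension of $Y$ divided by the number of hyperplanes containing $Y$ \cite{Mu}.
\item[(L3)] If $f,g$ vanish at $0$ and involve disjoint sets of variables, the threshold of $f+g$ at $0$ is the minimum of $1$ and the sum of their thresholds \cite[Proposition 8.21]{Ko1}.
\end{itemize}

\paragraph{\bf Covariants of binary forms.}
The transvectant
\[
(F,F')_r=\sum_{i=0}^r(-1)^i\binom ri\frac{\partial^rF}{\partial x^{r-i}\partial y^i}\,\frac{\partial^rF'}{\partial x^i\partial y^{r-i}}
\]
is equivariant, and it is symmetric when $r$ is even. Give $x^iy^j$ the \emph{weight} $i-j$. Transvectants add weights. We write $e_j$ for the monomial of weight $j$ in $V_n$.

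For odd $n=2m+1$ define
\[
q(F)=(F,F)_{n-1}\in V_2,\qquad \ell(F)=(F,q(F)^m)_{n-1}\in V_1,\qquad \Delta(F)=(q(F),\ell(F)^2)_2\in k .
\]

\begin{lemma}\label{odd}
If $n\ge5$ is odd, then the invariant $\Delta$ is nonzero. In particular $\ell\ne0$.
\end{lemma}

\begin{proof}
Let $F=x^n+y^n+\varepsilon x^my^m(x+y)$. The transvectants $(e_{\pm n},e_{\pm1})_{n-1}$ vanish, because $V_2$ has no weight of absolute value $\ge4$. So $q(F)=cxy+O(\varepsilon^2)$ with $c\neq0$. The map $(\,\cdot\,,(xy)^m)_{2m}$ is a nonzero multiple of $\partial_x^m\partial_y^m$, so $\ell(F)=c'\varepsilon(x+y)+O(\varepsilon^2)$ with $c'\ne0$. As $(xy,(x+y)^2)_2\ne0$, the coefficient of $\varepsilon^2$ in $\Delta(F)$ is nonzero.
\end{proof}

For even $n\ge4$ define
\[
b(F,F')=(F,F')_{n-2}\in V_4,\qquad h(F)=b(F,F).
\]

\begin{lemma}\label{even}
For every nonzero linear form $\lambda$ on $V_4$, the radical of $\lambda\circ b$ has dimension at most $2$.
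\end{lemma}

\begin{proof}
The points of $\PP(V_4^*)$ for which this fails form a closed $\SL_2$-stable set. So it is enough to check one point of the unique closed orbit, namely evaluation at $(1,0)$. For $F=\sum f_ix^{n-i}y^i$ and $F'=\sum f'_ix^{n-i}y^i$, the value of $b(F,F')$ at $(1,0)$ is $\sum_{i=0}^{n-2}c_if_if'_{n-2-i}$ with all $c_i\neq0$. This form has rank $n-1$.
\end{proof}

Let $G_n$ be the image of $\SL_2$ in $\mathrm{GL}(V_n)$. It is $\SL_2$ for odd $n$ and $\PGL_2$ for even $n$. Let $V_n^\circ$ be the open set of forms that are stable (all roots have multiplicity $<n/2$) and have trivial stabilizer in $G_n$. It is a union of fibers of $V_n\to\Spec Q_n$, and by the slice theorem \cite{Lu} it is a principal $G_n$-bundle over its image.

\begin{lemma}\label{codim}
If $n\ge5$, then $V_n\setminus V_n^\circ$ has codimension at least $2$.
\end{lemma}

\begin{proof}
A form that is not stable has a root of multiplicity at least $3$, and this is a condition of codimension $2$. A stable form outside $V_n^\circ$ is fixed by an element $g\in G_n$ of prime order $p$, which we may conjugate to be diagonal. Here $g\neq-1$, and $g$ permutes the roots nontrivially, so $p\le n$. If $n$ is odd, then $p\ge3$ and $V_n^g$ is spanned by the $e_j$ with $p\mid j$. If $n$ is even, it is spanned by the $e_j$ with $2p\mid j$. In both cases $\dim V_n^g\le n-3$. The diagonal torus preserves $V_n^g$, so $\dim(G_nV_n^g)\le n-1$.
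\end{proof}

\section{Proofs of the main theorems}

We prove \emph{Theorem \ref{main4}} before \emph{Theorem \ref{main2}}, which uses it.

\begin{noname} {\bf Proof of \emph{Theorem \ref{main1}}.}
Let $D$ be a nonzero LND of $R$. Its homogeneous component of top degree is again an LND, and passing to it does not increase $\deg_Df$. So we may assume that $D$ is homogeneous. Let $K=\Frac(\ker D)$, choose a homogeneous local slice $s$, and put $t=s/Ds$. Since $N\ge2$, the graded ring $\ker D$ is larger than $k$. Hence $K=K_0(r)$, where $K_0$ is the field of homogeneous fractions of degree $0$ and $r$ is a homogeneous fraction of least positive degree. Thus $\Frac R=K_0(r,t)$, with $r,t$ algebraically independent over $K_0$.

Let $\mu=\max_i\deg_D(x_i)/w_i>0$. Let $\nu$ be the monomial valuation of $K_0(r,t)$ that is trivial on $K_0$ and satisfies $\nu(r^it^j)=\mu\deg(r^it^j)-j$. A nonzero homogeneous $g\in R$ is a $K_0$-linear combination of monomials $r^it^j$ of degree $\deg g$, so
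\begin{equation}\label{nu}
\nu(g)=\mu\deg g-\deg_Dg .
\end{equation}
In particular $\nu(x_i)\ge0$ for all $i$, with equality for some $i$. So $\nu$ has a center on $\A^N\setminus\{0\}$.

Since $\mu$ is rational and $\nu(r)>0$, the group of monomials in $r,t$ has a basis $y,z$ with $\nu(y)=0<\nu(z)$. Then $\nu$ is a positive multiple of the divisorial valuation $\ord_z$ of $K_0(y)(z)$. Let $\eta$ be a nonzero differential form of top degree of $K_0/k$, and write
\[
dx_1\wedge\dots\wedge dx_N=c\;\eta\wedge\frac{dr}r\wedge\frac{dt}t=\pm c\;\eta\wedge\frac{dy}y\wedge\frac{dz}z .
\]
The last expression shows that $a(\nu)=\nu(c)$. For $\lambda\in k$, the automorphism $\exp(\lambda D)$ has jacobian determinant $1$, fixes $K$, and sends $t$ to $t+\lambda$. Hence $c/t\in K$. Comparing degrees shows that $c$ is homogeneous of degree $\sigma$. Therefore $a(\nu)=\mu\sigma-1$. The hypothesis and \eqref{nu} now give
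\[
\mu\sigma-1\ \ge\ \frac\sigma e\,(\mu e-\deg_Df),
\]
that is, $\deg_Df\ge e/\sigma$.\qed
\end{noname}

\begin{noname} {\bf Proof of \emph{Theorem \ref{main4}}.}
For $\gamma,\gamma'\in\Gamma_n$ we have $\gamma(\varphi_{\gamma'}(F))=\gamma'(F)^{-1}\gamma(F)\gamma'(F)$, which gives $\varphi_\gamma\circ\varphi_{\gamma'}=\varphi_{\gamma\gamma'}$. So $\gamma\mapsto\varphi_\gamma$ is a homomorphism into the kernel of $\Aut_{\SL_2}(V_n)\to\Aut_k(Q_n)$.

Conversely, let $\varphi$ lie in that kernel. It preserves each orbit in $V_n^\circ$, so there is a unique morphism $\gamma:V_n^\circ\to G_n$ with $\varphi(F)=\gamma(F)^{-1}F$. By uniqueness, $\gamma(gF)=g\gamma(F)g^{-1}$. As $G_n$ is affine, \emph{Lemma \ref{codim}} shows that $\gamma$ extends to $V_n$. Then $\gamma(0)$ is central in $G_n$.

Let $n$ be odd. Then $\gamma(0)=\pm1$, and $-1\in\SL_2$ acts on $V_n$ as $-1$. This gives the isomorphism in (b). For $I\in Q_n$ put $\gamma_I(F)=1+I(F)\theta_{\ell(F)}$, with $\theta_v$ as in the introduction. Since $\theta_v^2=0$ and $\ell\neq0$ (\emph{Lemma \ref{odd}}), the map $I\mapsto\gamma_I$ embeds $(Q_n,+)$ in $\Gamma_n$.

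Let $n$ be even. Then $\gamma(0)=1$. Affine space is simply connected, so $\gamma$ has a unique lift $V_n\to\SL_2$ with value $1$ at $0$. By uniqueness the lift lies in $\Gamma_n$. Suppose that it is not constant, and let $X$ be its homogeneous component of top degree. Then $X$ is equivariant and $\det X=0$. So the image of $X$ over $k(V_n)$ is spanned by a column vector $u$ whose two entries are coprime polynomials. Such a vector is unique up to $k^*$. Hence $g\,u(g^{-1}F)=\chi(g)u(F)$ for a character $\chi$ of $\SL_2(k)$, and $\chi$ is necessarily trivial. But $g=-1$ acts trivially on $V_n$, so $-u=u$, which is absurd. Thus $\gamma=1$, which proves (a).\qed
\end{noname}

\begin{noname} {\bf Proof of \emph{Corollary \ref{cor}}.}
By \cite[Theorem 1.3 and Corollary 1.4]{DF}, every automorphism of $Q_5$ is induced by a scalar. So \emph{Theorem \ref{main4}} shows that $\Aut_{\SL_2}(V_5)$ is generated by $k^*$ and the $\varphi_\gamma$. The scalars normalize the group of the $\varphi_\gamma$. They meet it trivially, because each $\varphi_\gamma$ is tangent to the identity at $0$. For the same reason, $\varphi_\gamma$ is not linear when $\gamma\ne1$, so it does not commute with all scalars.\qed
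\end{noname}

\subsection*{Preparation for the proof of \emph{Theorem \ref{main2}}}

\begin{setup}\label{sextic}
Let $V=V_6$ and $Q=Q_6$. Identify $\PGL_2$ with $\SO_3$, and its diagonal torus with $\SO_2$. Let $\OO_3=\SO_3\times\{\pm1\}$ act on $V$, with $-1$ acting as $-1$. By Clebsch \cite{Cl} (see also \cite[Section 4]{DF}),
\[
Q=R\oplus Rv,\qquad v^2=P\in R,\qquad \deg v=15,
\]
where $R=k[V]^{\OO_3}$ is a polynomial ring on generators of degrees $2,4,6,10$. Since $Q$ is normal, $P$ is squarefree.

A rotation $g\in\SO_3$ with eigenvalues $\zeta,1,\zeta^{-1}$ has the eigenvalues $\zeta^j$, $|j|\le3$, on $V$, and $\zeta^j$, $|j|\le 1$, on $\mathfrak{so}_3$. The word \emph{reflection} will always mean an element of $\OO_3$ of the form $-g$ with $\zeta=-1$. All reflections are conjugate.

Each point of $\Spec R\setminus\{0\}$ is the image of some $F\neq0$ with closed orbit. Let $H\subset\OO_3$ be the stabilizer of $F$, and $\cN$ the slice representation. By \cite{Lu}, the double cover $\Spec Q\to\Spec R$ is \'etale locally isomorphic to $(\{\pm1\}\times\cN)/\!/H\to\cN/\!/H$. The group $H$ is reductive. If it is infinite, it contains a torus, so $F$ is conjugate to a multiple of $x^3y^3$.
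\end{setup}

\begin{lemma}\label{finite}
In Setup \ref{sextic}, suppose that $H$ is finite.
\begin{itemize}
\item[\bf(a)] An element $\ne1$ of $H$ fixes a hyperplane of $\cN$ pointwise if and only if it is a reflection. The action of $H$ on $\cN$ is faithful.
\item[\bf(b)] The product of two reflections in $H$ has order at most $3$.
\item[\bf(c)] The hyperplanes of $\cN$ fixed by reflections form an arrangement $\cA$ for which $(\cN,\frac12\cA)$ is log canonical.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a). We have $V\cong\cN\oplus\mathfrak{so}_3$ as $H$-modules. A rotation $g\ne1$ in $H$ has eigenvalues $\zeta^{\pm2},\zeta^{\pm3}$ on $\cN$. These have product $1$ and are not all $1$, so $g$ fixes no hyperplane. Suppose that $-g\in H$ fixes a hyperplane of $\cN$. It also fixes a line in $\mathfrak{so}_3$, so at least four of the numbers $-\zeta^j$, $|j|\le3$, are equal to $1$. Then two of $\zeta,\zeta^2,\zeta^3$ equal $-1$, which forces $\zeta=-1$. Conversely, a reflection has eigenvalues $1,1,1,-1$ on $\cN$. This proves both assertions.

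Part (b). A rotation of order at least $4$ fixes only one line in $V$, and a torus fixes that line pointwise. So every rotation in $H$ has order at most $3$.

Part (c). A finite subgroup of $\OO_3$ can be realized in the real orthogonal group. By (b), the reflections in $H$ therefore generate a simply laced Coxeter group of rank at most $3$. Such a group has at most four reflections, unless it is $S_4$, which has six. Any five transpositions generate $S_4$, and $S_4$ has no faithful representation of dimension $2$. So $\cA$ has at most six hyperplanes, and at most four of them contain a given subspace of codimension $2$. By (L2), the threshold of $\cA$ is at least $\min(1,\frac24,\frac36)=\frac12$.
\end{proof}

\begin{lemma}\label{threshold}
The pair $(\Spec R\setminus\{0\},\frac34\dv P)$ is log canonical.
\end{lemma}

\begin{proof}
Suppose first that $H$ is finite. The map $\cN\to\cN/(H\cap\SO_3)$ is \'etale in codimension $1$ by \emph{Lemma \ref{finite}}(a), and $\Spec Q\to\Spec R$ is branched exactly along the reduced divisor $\dv P$. So, locally, the quotient map $\pi:\cN\to\cN/H$ satisfies
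\begin{equation}\label{pull}
\pi^*\dv P=2\cA,\qquad K_{\cN}=\pi^*K_{\cN/H}+\cA .
\end{equation}
Thus $K_{\cN}+\frac12\cA=\pi^*(K_{\cN/H}+\frac34\dv P)$, and we conclude by (L1) and \emph{Lemma \ref{finite}}(c).

Now let $F$ be a nonzero multiple of $x^3y^3$. Then $H$ is generated by $\SO_2$ and a reflection that inverts $\SO_2$. The slice has coordinates $z_0,z_{\pm2},z_{\pm3}$, indexed by their $\SO_2$-weights, and we may assume that the reflection exchanges $z_j$ and $z_{-j}$. Put $p_j=z_jz_{-j}$, $w_\pm=z_{\pm2}^3z_{\mp3}^2$ and $w=w_++w_-$. Then
\[
k[\cN]^{H}=k[z_0,p_2,p_3,w],\qquad k[\cN]^{\SO_2}=k[\cN]^H[w_+-w_-].
\]
So $P$ is locally a unit times $(w_+-w_-)^2=w^2-4p_2^3p_3^2$. By (L3), its threshold is $\frac12+\frac13>\frac34$.
\end{proof}

To find the graded automorphisms we normalize the hypersurface $P=0$. The map $\rho:F(x,y)\mapsto F(-x,y)$ is a reflection, and its fixed space $V^\rho$ consists of the forms
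\[
F=ax^6+15bx^4y^2+15cx^2y^4+dy^6 .
\]
The centralizer $C$ of $\rho$ in $\OO_3$ acts on $V^\rho$ through the normalizer of $\SO_2$. The $\SO_2$-invariants are generated by $ad,bc,ac^3,b^3d$, and the Weyl group exchanges the last two. Hence
\[
S:=k[V^\rho]^C=k[s,t,u],\qquad s=ad,\quad t=bc,\quad u=ac^3+b^3d .
\]
The quadratic invariant $I_2$ and the catalecticant $I_4$ restrict to
\begin{equation}\label{I24}
I_2=s+15t,\qquad I_4=(ac-b^2)(bd-c^2)=t(s+t)-u .
\end{equation}
In particular $R_2=kI_2$ and $R_4=kI_2^2\oplus kI_4$.

\begin{lemma}\label{normalization}
The map $\psi:\Spec S\to\Spec R$ is the normalization of the hypersurface $P=0$. Let $\Sigma\subset\Spec S$ be the closure of the set of points that share their image with another point. Then the only component of $\Sigma$ of dimension at least $2$ is the surface $u^2=4st^3$.
\end{lemma}

\begin{proof}
If $F\in V^\rho$ has a root of multiplicity at least $4$, then $\rho$ fixes that root. So $a=b=0$ or $c=d=0$, and $s=t=u=0$. This shows that $\psi^{-1}(0)=\{0\}$, so $\psi$ is finite. For reasons of dimension we may ignore the image of the line $kx^3y^3$ and the points above it.

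Any other point of $\Spec R$ is the image of a single orbit $\OO_3F$, with finite stabilizer $H$. We have $gF\in V^\rho$ if and only if $g^{-1}\rho g\in H$. So the fiber of $\psi$ over this point is in bijection with the set of $H$-conjugacy classes of reflections in $H$. By \eqref{pull}, $P$ vanishes at the point if and only if $H$ contains a reflection, and at a general point of $P=0$ there is exactly one reflection. This proves the first assertion.

Suppose that $F\in V^\rho$ and that $H$ contains a reflection $\rho'$ that is not conjugate to $\rho$ in $H$. By \emph{Lemma \ref{finite}}(b), $\rho\rho'$ has order $2$. So $\rho'$ lies in $C$ and inverts $\SO_2$, and hence it exchanges $ac^3$ and $b^3d$. As $\rho'$ fixes $F$, we get $u^2-4st^3=(ac^3-b^3d)^2=0$ at $F$.

Conversely, the forms with $d=a$ and $c=b$ map onto a dense subset of the irreducible surface $u^2=4st^3$. For such an $F$, the form $F'=F\big(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\big)$ lies in $V^\rho\cap\OO_3F$. We have $s(F')=(a+15b)^2/16$, which in general differs from $s(F)=a^2$. So the surface lies in $\Sigma$.
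\end{proof}

\begin{lemma}\label{graded}
Every graded automorphism $\alpha$ of $Q$ is induced by a scalar.
\end{lemma}

\begin{proof}
The automorphism $\alpha$ preserves $R$ and $Q_{15}=kv$, where $Q_{15}$ here denotes the graded piece of degree $15$. So it preserves the ideal $PR$. By \emph{Lemma \ref{normalization}}, it induces a graded automorphism of $S$ that multiplies $u^2-4st^3$ by a constant. Write $\alpha(u)=\lambda u+g(s,t)$. Comparing powers of $u$ gives $g=0$ and $\alpha(s)\alpha(t)^3=\lambda^2st^3$. So $s$ and $t$ are eigenvectors of $\alpha$. Their eigenvalues agree, because $I_2=s+15t$ is also an eigenvector. After composing with a scalar, we may assume that $\alpha$ fixes $s$ and $t$. Then $\lambda=\pm1$.

If $\lambda=-1$, then $I_4+\alpha(I_4)=2t(s+t)$ lies in the image of $R_4$, which contradicts \eqref{I24}. So $\alpha$ is the identity on $R/PR$. The generators of $R$ have degree less than $\deg P=30$, so $\alpha$ is the identity on $R$. Finally $\alpha(v)=\pm v$, so $\alpha$ is induced by $\pm1$.
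\end{proof}

\begin{noname} {\bf Proof of \emph{Theorem \ref{main2}}.}
For $P\in R$ we have $\sigma/e=22/30<3/4$. By \emph{Lemma \ref{threshold}} and \emph{Theorem \ref{main1}}, $|P|_R\ge15/11$, and so $|P|_R\ge2$. If we halve the degrees in $R$, then $P$ has odd degree, and \emph{Proposition \ref{quoted}}(a) shows that $Q$ is rigid. By \emph{Lemma \ref{graded}} and \emph{Proposition \ref{quoted}}(b), every automorphism of $Q$ is induced by a scalar. The scalars act faithfully on $Q$, so $\Aut_k(Q)\cong k^*$. Now \emph{Theorem \ref{main4}}(a) gives $\Aut_{\SL_2}(V_6)=k^*$.\qed
\end{noname}

\subsection*{Preparation for the proof of \emph{Theorem \ref{main3}}}

The next two lemmas concern the even case.

\begin{setup}\label{octa}
Let $n\ge24$ be even. Identify $\PGL_2$ with $G=\SO_3$, and $V_4$ with the space $W$ of traceless symmetric $3\times3$ matrices. Let $E\subset W$ be the plane of diagonal matrices. Let $H\cong S_4$ be the group of signed permutation matrices in $G$, and let $H_0$ be its diagonal subgroup, of order $4$. The irreducible $H$-modules are $1$, $\sgn$, $E$, $T=k^3$ and $T'=T\otimes\sgn$. The group $H_0$ acts trivially on the first three and has no nonzero fixed vector in the last two. We have
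\[
W\cong E\oplus T',\qquad S^2T\cong S^2T'\cong1\oplus E\oplus T' .
\]
Let $B$ be the quotient of $k[V_n]$ by the ideal generated by the three off-diagonal entries of $h$, and let $Z=\Spec B$. Let $\delta\in Q_n$ be the discriminant of the characteristic polynomial of $h$.
\end{setup}

\begin{lemma}\label{isotropic}
There are $H$-submodules $\tau\subset L\subset V_n$ such that $\tau$ is irreducible of dimension $3$, $\dim L=5$, and $b(L,L)=0$.
\end{lemma}

\begin{proof}
A rotation with eigenvalues $\zeta,1,\zeta^{-1}$ has trace $\sum_{|j|\le n/2}\zeta^j$ on $V_n$, and $\zeta^{12}=1$ for every element of $H$. Comparing characters gives $V_n\cong V_{n-24}\oplus k[H]$. The regular representation $k[H]$ contains $1$, $\sgn$, and three copies each of $T$ and $T'$. We choose a submodule $L_1\subset V_n$ and a module $\Theta\in\{T,T'\}$ as follows, and put $M=\Hom_H(\Theta,V_n)$.
\begin{itemize}
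\item If $n=24$, take $L_1\cong1\oplus1$ and $\Theta=T$. Then $\dim M=3$ and $\Hom_H(L_1\otimes\Theta,W)=0$.
\item If $n>24$, then $H_0$ acts nontrivially on $V_{n-24}$, so we can choose $\Theta$ with $\dim M\ge4$. Take $L_1\cong1\oplus\sgn$. Then $\dim\Hom_H(L_1\otimes\Theta,W)=1$.
\end{itemize}
In both cases the $\phi\in M$ with $b(L_1,\phi\Theta)=0$ form a space of dimension at least $3$. Since $\dim\Hom_H(S^2\Theta,W)=2$, the condition $b(\phi\Theta,\phi\Theta)=0$ amounts to two homogeneous quadratic equations on this space. So it has a solution $\phi\neq0$. Also $b(L_1,L_1)=0$, because $W$ has no submodule of dimension $1$. Take $\tau=\phi\Theta$ and $L=\tau\oplus L_1$.
\end{proof}

\begin{lemma}\label{domain}
The ring $B$ is a domain, and $\delta\ne0$ in $B$.
\end{lemma}

\begin{proof}
The differentials of the three quadrics defining $Z$ are dependent at $F$ only if $F$ lies in the radical of some member of the net that they span. By \emph{Lemma \ref{even}}, such $F$ form a set of dimension at most $2+2=4$. Every component of $Z$ has dimension at least $n-2$. So $Z$ is a complete intersection that is regular in codimension $1$, and it is therefore normal. Being a cone, it is connected, so $B$ is a domain.

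By \emph{Lemma \ref{even}}, the five coordinates of $h$ are linearly independent. So the differences $h_{ii}-h_{jj}$, $i\ne j$, are nonzero in $B$. Hence so is $\delta=\prod_{i<j}(h_{ii}-h_{jj})^2$.
\end{proof}

\begin{noname} {\bf Proof of \emph{Theorem \ref{main3}}.}
Suppose that $D$ is an LND as in the statement. The kernel $A$ of $D|_{Q_n}$ has transcendence degree $n-3>0$, and $I\mapsto\exp(ID)$ embeds $(A,+)$ in both automorphism groups. So only the existence of $D$ needs proof. By \ref{clear}, it is enough to construct it after inverting one nonzero invariant.

\smallskip
\emph{The case of odd $n=2m+1\ge11$.}
Let $V'\subset V_n$ be the open set $\Delta\neq0$, which is nonempty by \emph{Lemma \ref{odd}}. If $\ell(F)=x$ and $q(F)=\alpha x^2+\kappa xy+\beta y^2$, then $(q(F),\ell(F))_1=-\kappa x-2\beta y$, and $\Delta(F)$ is a nonzero constant times $\beta$. So for every $F\in V'$, the forms $\ell(F)$ and $(q(F),\ell(F))_1$ are a basis of $V_1$. There is a unique element of $\SL_2$ that sends $x$ to the first and $y$ to a multiple of the second. This defines an equivariant morphism $V'\to\SL_2$. Its scheme-theoretic fiber $Z$ over $1$ is given by $\ell(F)=x$ and $\kappa=0$. Hence $V'\cong\SL_2\times Z$, and $B=k[Z]\cong(Q_n)_\Delta$ is a domain.

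Write $F=\sum u_je_j$. Let $B_0\subset B$ be the subalgebra generated by $\alpha$, $\beta^{\pm1}$ and the $u_j$ with $j\notin\{1,3,5,7,9,11\}$. Then $B$ is the quotient of $B_0[u_1,u_3,\dots,u_{11}]$ by the five equations
\[
(F,F)_{n-1}=\alpha x^2+\beta y^2,\qquad \big(F,(\alpha x^2+\beta y^2)^m\big)_{n-1}=x .
\]
The last two are linear in $F$. The first three contain $u_iu_j$ only if $|i+j|\le2$. So the only nonlinear monomial in $u_1,u_3,\dots,u_{11}$ that occurs is $u_1^2$. Apply \emph{Lemma \ref{triangular}} over $\Frac B_0$, with $t=u_1$ and $y=(u_3,u_5,u_7,u_9,u_{11})$. Together with \ref{clear}, it gives a nonzero LND $\partial$ of $B$. Then $1\otimes\partial$ is an LND of $k[V']=k[\SL_2]\otimes B$ that commutes with $\SL_2$ and is nonzero on the invariants.

\smallskip
\emph{The case of even $n\ge24$.}
We use Setup \ref{octa}, with $\tau\subset L$ as in \emph{Lemma \ref{isotropic}}. Let
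\[
U=\{F\in V_n\mid b(\tau,F)=0\}.
\]
This is an $H$-submodule containing $L$, and $\dim U\ge n+1-15\ge10$. Choose an $H$-stable complement $U'$. Let $B_0\subset B$ be the subalgebra generated by the linear forms that vanish on $U$ and by the diagonal entries of $h$. Put $K=\Frac B_0$ and $K_0=K^H$.

We claim that $H$ acts faithfully on $K$. Let $\lambda$ be a diagonal entry, viewed as a linear form on $W$. The map $F\mapsto\lambda b(F,\cdot\,)$ from $\tau$ to $V_n^*$ is $H_0$-equivariant, and it is nonzero by \emph{Lemma \ref{even}}. Its image consists of linear forms vanishing on $U$, and these embed in $B_0$ because $Z$ is cut out by quadrics. As $\tau^{H_0}=0$, the group $H_0$ acts nontrivially on $K$. Every nontrivial normal subgroup of $H$ contains $H_0$, so the claim follows.

Let $\xi\in K\otimes U'$ be the $U'$-component of the generic point of $Z$, and let $\eta\in K\otimes E$ be the value of $h$ at that point. Both are fixed by the diagonal action of $H$. The localization $C=K\otimes_{B_0}B$ of $B$ is the quotient of $K\otimes k[U]$ by the five coordinates of the $H$-equivariant map
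\[
f:K\otimes U\to K\otimes W,\qquad f(u)=h(u+\xi)-\eta .
\]
By the claim, $K/K_0$ is Galois with group $H$. So the $H$-fixed vectors in $K\otimes\tau$, $K\otimes L$, $K\otimes U$ and $K\otimes W$ are $K_0$-forms $\tau_0,L_0,U_0,W_0$ of these spaces, and $f$ descends to a map $f_0:U_0\to W_0$. Hence $C=K\otimes_{K_0}C_0$, where $C_0=K_0[U_0]/(f_0)$ and $H$ acts through the first factor. The ring $C_0$ is a domain by \emph{Lemma \ref{domain}}. The quadratic part of $f_0$ is given by $b$, and $b(\tau_0,U_0)=b(L_0,L_0)=0$. By \emph{Lemma \ref{five}}, $C_0$ has a nonzero LND. Its $K$-linear extension to $C$ commutes with $H$. Taking norms shows that $C$ is the localization of $B$ at $B_0^H\setminus\{0\}$. So \ref{clear} gives a nonzero LND $\partial$ of $B$ that commutes with $H$ and kills $B_0$. In particular $\partial\delta=0$, and $\partial$ extends to an LND of $B_\delta$.

A symmetric matrix with distinct eigenvalues is conjugate under $G$ to a diagonal matrix, by an element that is unique up to $H$. So the set of such matrices in $W$ is $G\times^HE'$, where $E'\subset E$ is the set of those with distinct entries. Pulling back along $h$ gives
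\[
k[V_n]_\delta\cong(k[G]\otimes B_\delta)^H,\qquad (Q_n)_\delta\cong B_\delta^H .
\]
Thus $1\otimes\partial$ restricts to an LND of $k[V_n]_\delta$ that commutes with $G$. It is nonzero on $(Q_n)_\delta$, because $B_\delta$ is algebraic over $B_\delta^H$.\qed
\end{noname}

\section{Remarks on the remaining degrees}

Combining \cite{DF} with the results above, we have the following for $n\ge5$. The ring $Q_n$ is rigid, with automorphism group $k^*$, when $n=5$ or $6$. It is not rigid when $n\ge23$, nor when $n\ge11$ is odd. We have not been able to decide the cases
\[
n=7,\ 8,\ 9,\ 10,\ 12,\ 14,\ 16,\ 18,\ 20,\ 22 .
\]
The question whether $\Aut_{\SL_2}(V_n)=k^*$ remains open only for the eight even values in this list. For those, \emph{Theorem \ref{main4}}(a) shows that the answer is yes if every automorphism of $Q_n$ comes from a scalar.

The proof of \emph{Theorem \ref{main2}} depends on $Q_6$ being a double cover of a polynomial ring. The proof of \emph{Theorem \ref{main3}} needs six positive weights in $V_n$ when $n$ is odd. When $n$ is even, it needs a copy of the regular representation of $S_4$ in $V_n$ and the inequality $\dim U\ge10$. These requirements account for the bounds $11$ and $24$, and we do not claim that either bound is optimal.

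\begin{thebibliography}{99}

\bibitem{AG} I. Arzhantsev and S. Gaifullin, \emph{The automorphism group of a rigid affine variety}, Math. Nachr. {\bf290} (2017), 662--671.

\bibitem{BK} F. A. Bogomolov and P. I. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. {\bf126} (1985), 584--589.

\bibitem{CPW} I. Cheltsov, J. Park and J. Won, \emph{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. {\bf18} (2016), 1537--1564.

\bibitem{Cl} A. Clebsch, \emph{Theorie der bin\"aren algebraischen Formen}, Teubner, Leipzig, 1872.

\bibitem{DF} D. Daigle and G. Freudenburg, \emph{Automorphisms of the ring of invariants of the binary quintic representation of $\SL_2$}, arXiv:2403.12681.

\bibitem{Fr} G. Freudenburg, \emph{Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Encyclopaedia Math. Sci. {\bf136}, Springer, 2017.

\bibitem{FMJ} G. Freudenburg and L. Moser-Jauslin, \emph{Locally nilpotent derivations of rings with roots adjoined}, Michigan Math. J. {\bf62} (2013), 227--258.

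\bibitem{Ka} P. I. Katsylo, \emph{Rationality of the moduli spaces of hyperelliptic curves}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf48} (1984), 705--710.

\bibitem{KPZ} T. Kishimoto, Yu. Prokhorov and M. Zaidenberg, \emph{Group actions on affine cones}, in: Affine Algebraic Geometry, CRM Proc. Lecture Notes {\bf54}, Amer. Math. Soc., 2011, 123--163.

\bibitem{Ko1} J. Koll\'ar, \emph{Singularities of pairs}, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf62}, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem{Ko2} J. Koll\'ar, \emph{Automorphisms and twisted forms of rings of invariants}, arXiv:2212.03772.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{Ku1} A. Kurth, \emph{$\SL_2$-equivariant polynomial automorphisms of the binary forms}, Ann. Inst. Fourier {\bf47} (1997), 585--597.

\bibitem{Ku2} A. Kurth, \emph{Nonlinear equivariant automorphisms}, Manuscripta Math. {\bf94} (1997), 327--335.

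\bibitem{Lu} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire {\bf33} (1973), 81--105.

\bibitem{Mu} M. Musta\c t\u a, \emph{Multiplier ideals of hyperplane arrangements}, Trans. Amer. Math. Soc. {\bf358} (2006), 5015--5023.

\end{thebibliography}

\end{document}
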